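\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mtheo}[equation]{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hm{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[Blow-up of Quasiconformal Jacobians]
{The Sharp Hausdorff Measure Condition for Blow-up of Quasiconformal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and let $h$ be an arbitrary gauge function. Every $\Hm^h$-null set in $\R^n$ admits a quasiconformal map whose Jacobian tends to infinity at each point of the set if and only if
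\[
\limsup_{r\to0}\frac{\log h(r)}{\log r}<n .
\]
Necessity comes from a compact set of Minkowski dimension less than $n$, constructed for each $K$, which contains a Lipschitz point of every $K$-quasiconformal map. The theorem identifies the Hausdorff measures for which a question of Bonk, Heinonen and Saksman has a positive answer, and it answers a question of Kovalev.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f:\R^n\to\R^n$, $n\ge2$, is \emph{$K$-quasiconformal} when $f\in W^{1,n}_{\rm loc}$ and its Jacobian $J_f=\det Df$ satisfies
\begin{equation}\label{e.qc}
\|Df\|^n\le K J_f\qquad\text{a.e.}
\end{equation}
The quasiconformal Jacobian problem of David and Semmes \cite{DS} asks which weights are comparable to such a Jacobian. Examples of Semmes \cite{Semmes}, Laakso \cite{Laakso} and Bishop \cite{BishopA1} rule out the natural answers in terms of Muckenhoupt-type conditions. A more basic question is where $J_f$ can be infinite. We say that $J_f$ \emph{blows up on $E$} if
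\begin{equation}\label{e.blow}
\esslim_{y\to x}J_f(y)=\infty\qquad\text{for every }x\in E,
\end{equation}
and we call $E$ a \emph{blow-up set} if this happens for some quasiconformal $f$. Such a set has Lebesgue measure zero. Bonk, Heinonen and Saksman \cite[Question 4.4]{BHS} asked whether the converse holds in the plane, in the weaker form that the averages of $J_f$ over $B(x,r)$ tend to infinity as $r\to0$. The following results are known.

\begin{theorem}[Kovalev--Maldonado \cite{KM}; Kovalev \cite{Kovalev}]
Every set of Hausdorff dimension less than $1$ is a blow-up set. For each $n\ge2$, some compact set of Lebesgue measure zero in $\R^n$ is not a blow-up set.
\end{theorem}

Bishop \cite{BishopArc} had earlier found a planar example for maps with $K$ close to $1$. Kovalev's set is a carpet of Hausdorff dimension $n$, and he asked whether there is a compact example of smaller dimension \cite[Question 7.1]{Kovalev}; compare \cite[Question 4.4]{BishopA1}.

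We determine exactly which Hausdorff measures can replace Lebesgue measure in the question of Bonk, Heinonen and Saksman. A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$. Its Hausdorff measure is $\Hm^h$, written $\Hm^t$ when $h(r)=r^t$.

\begin{mtheo}\label{t.main}
For $n\ge2$ and any gauge $h$, the following are equivalent.
\begin{itemize}
\item[(a)] Every set $E\subset\R^n$ with $\Hm^h(E)=0$ is a blow-up set.
\item[(b)] Every compact set $E\subset\R^n$ with $\Hm^h(E)=0$ is a blow-up set.
\item[(c)] There is $0<t<n$ such that $h(r)\ge r^t$ for all small $r$.
\end{itemize}
\end{mtheo}

No regularity of $h$ is assumed. The theorem follows from two statements which keep track of the dilatation. Call $x$ a \emph{Lipschitz point} of $f$ if $|f(y)-f(x)|=O(|y-x|)$ as $y\to x$. The averages of $J_f$ over small balls centered at a Lipschitz point are bounded, so our results also hold for the averaged form of \eqref{e.blow}.

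\begin{theorem}\label{t.neg}
For each $K\ge1$ there is a compact set $E_K\subset\R^n$, of upper Minkowski dimension less than $n$, which contains a Lipschitz point of every $K$-quasiconformal map of $\R^n$.
\end{theorem}

\begin{theorem}\label{t.pos}
For each $0<t<n$ there is $K=K(n,t)$ such that every set $E\subset\R^n$ with $\Hm^t(E)=0$ admits a $K$-quasiconformal map $f$ satisfying \eqref{e.blow}. One can also require $J_f\ge e^{-1}$ a.e.
\end{theorem}

Thus Kovalev's question has a negative answer, although the answer is positive for each fixed $K$. Theorem~\ref{t.neg} shows that $K(n,t)$ must tend to infinity as $t\to n$. We do not determine the rate. The two theorems also show that a countable union of compact blow-up sets can fail to be a blow-up set, even when the union is compact.

The proof of Theorem~\ref{t.neg} follows pairs of points with $|f(b)-f(a)|\le\lambda\cdot(b-a)$ for a vector $\lambda$. Proposition~\ref{p.dich} gives an alternative. Either we can turn $\lambda$ through a small angle $s$ and shorten it by a multiple of $s^2$, or we can lengthen it by the factor $1+s^2$ and move the pair into a sparse carpet which has been flattened by the factor $s$. The sparseness does not depend on $s$, so the losses can be made summable while volume decays exponentially. Pulling back a segment and making short detours is the method of Bishop \cite{BishopA1,BishopArc} and Kovalev \cite{Kovalev}. That a nearly extremal pair forces flatness is familiar from Preiss \cite{Preiss}, Burago--Kleiner \cite{BK} and McMullen \cite{McMullen}.

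In Theorem~\ref{t.pos} the set $E$ may contain many rectifiable curves, and $f$ has to bend them all. For flat sets, bending at every scale is done in \cite{BishopSurf,DT}, but here $E$ need not even be porous. Proposition~\ref{p.shear} uses a random shear to make a given sparse set meet all nearly horizontal curves in small length. A width function of Alberti, Cs\"ornyei and Preiss \cite{ACP} then raises the Jacobian on that set. We take the horizontal direction to be the one least stretched by the map built so far, and this keeps the dilatation bounded under iteration.

Section~\ref{s.principal} states the principal Propositions. Theorem~\ref{t.neg} is proved in Sections~\ref{s.dich} and~\ref{s.neg}, where $C$ denotes constants depending on $n$ and $K$. Theorem~\ref{t.pos} is proved in Sections~\ref{s.shear}--\ref{s.pos}, where $C$ and the constants in $O(\cdot)$ depend only on $n$. We write $|V|$ for Lebesgue measure and $[V]_\rho$ for the open $\rho$-neighborhood of $V$.

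\section{Principal Propositions}\label{s.principal}

We begin by deducing the Main Theorem from Theorems~\ref{t.neg} and~\ref{t.pos}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
If (c) holds, then $\Hm^h\ge\Hm^t$, and Theorem~\ref{t.pos} gives (a). Clearly (a) implies (b).

Suppose (c) fails. For each $t<n$ there are then arbitrarily small $r$ with $h(r)<r^t$. Using covers by sets of these diameters, we see that every set of upper Minkowski dimension less than $n$ is $\Hm^h$-null. For $K=1,2,\dots$ place a homothetic copy of $E_K$ in $B(0,1/K)$, and let $E$ be the union of these copies and the origin. Then $E$ is compact, $\Hm^h(E)=0$, and every quasiconformal map has a Lipschitz point in $E$. So (b) fails.
\end{proof}

The first Proposition needs some notation. A $K$-quasiconformal map $f$ of $\R^n$ and its inverse are quasisymmetric, with bounds depending on $n$ and $K$ \cite[Chapter 11]{Heinonen}. For $a\ne b$ let $\Gamma(a,b)=f^{-1}([f(a),f(b)])$, an arc oriented from $a$ to $b$. There is $H=H(n,K)\ge1$ such that
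\begin{gather}
|y-x|\le|z-x|\ \Longrightarrow\ |f(y)-f(x)|\le H|f(z)-f(x)|,\label{e.qs}\\
\diam\Gamma(a,b)\le H|a-b|.\label{e.turn}
\end{gather}
Put
\[
N(a,b)=\{x:\dist(x,\Gamma(a,b))\le7\diam\Gamma(a,b)\}\subset\overline B(a,8H|a-b|),
\]
and write $(x,y)\prec(a,b)$ if $N(x,y)\subset N(a,b)$. This relation is transitive. It holds when $x,y\in\Gamma(a,b)$, and also when
\begin{equation}\label{e.sub}
|x-a|\le3|a-b|\quad\text{and}\quad|x-y|\le|a-b|/(2H).
\end{equation}

Let $M$ be a large multiple of $4$ and let $0<s\le s_0:=1/(400n)$. Set
\[
T=\lceil M^{3/2}\rceil,\qquad\rho=M^{-T-1},\qquad\tau=100s/M .
\]
The $k$th digit of a real number $u$ is $\lfloor M^ku\rfloor$ modulo $M$. Let $F_s$ be the set of $x\in\R^n$ such that, for each $2\le k\le T$, if the $k$th digit of $x_1$ is $M/2$, then the $k$th digit of $x_2/\tau$ is not in $[M/4,3M/4)$.

\begin{proposition}\label{p.dich}
Let $M\ge M_0(n,H)$ and $0<s\le s_0$. Let $f$ be a homeomorphism of $\R^n$ satisfying \eqref{e.qs} and \eqref{e.turn}, and suppose
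\[
1\le|b-a|\le2,\qquad|f(b)-f(a)|\le b_1-a_1 .
\]
Then there is a pair $(x,y)\prec(a,b)$, with $x$ in the tube
\[
\mathcal T=\{z:|z_1-a_1|\le2,\ |z_i-a_i|\le20s\text{ for }i\ge2\},
\]
for which one of the following holds.
\begin{itemize}
\item[(I)] $x\in F_s$, $\rho\le|y-x|\le2\rho$, and $|f(y)-f(x)|\le(1+s^2)(y_1-x_1)$.
\item[(II)] $|y-x|\ge\rho/4$, and for some $i\ge2$,
\[
|f(y)-f(x)|\le(1-5s^2)|y_1-x_1|+s|y_i-x_i| .
\]
\end{itemize}
\end{proposition}

The other two Propositions serve Theorem~\ref{t.pos}, and in them $\rho$ is a free small parameter. We write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$ when convenient. It is essential below that $\theta$ depends on neither $\rho$ nor $\alpha$.

\begin{proposition}\label{p.shear}
Let $\delta,\eps\in(0,1)$ and $c=\delta/(100n)$. There are $\theta,\bar\rho\in(0,1)$, depending on $n,\delta,\eps$, with this property. Suppose that $0<\rho\le\bar\rho$, that $\rho^c\le\alpha\le1$, and that $U\subset(0,1)\times\{|y|<1\}$ is open with $|[U]_\rho|\le\rho^\delta$. Then there is a smooth $\gamma:\R\to\R^{n-1}$ with
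\[
|\gamma|\le\rho^{3c},\qquad|\gamma'|\le\alpha,\qquad|\gamma''|\le C(n)\alpha/\rho,
\]
such that for every $\theta\alpha$-Lipschitz function $w:\R\to\R^{n-1}$,
\[
|\{x:(x,\gamma(x)+w(x))\in U\}|\le\eps .
\]
\end{proposition}

Let $\mathcal G$ be the set of positive semidefinite symmetric $n\times n$ matrices of trace $1$, and let $\lambda(G)$ be the least eigenvalue of $G\in\mathcal G$. In the application, $G$ is $Df^TDf$ divided by its trace, so $\lambda(G)$ is small where the dilatation of $f$ is large.

\begin{proposition}\label{p.step}
Let $\delta,\eps\in(0,1)$ and $c=\delta/(200n)$. There are $\Theta\ge1$, $0<\bar a\le\eps$ and $\bar\rho>0$, depending on $n,\delta,\eps$, with this property. Let $0<\rho\le\bar\rho$, and let $V\subset\R^n$ satisfy $|[V]_\rho\cap B|\le\rho^\delta$ for each unit ball $B$. Let $a:\R^n\to[\rho^c,\bar a]$ and $G:\R^n\to\mathcal G$ satisfy
\begin{equation}\label{e.slow}
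a(z')\le2a(z),\quad\|G(z')-G(z)\|\le\eps a(z)\qquad\text{when }|z-z'|\le1 .
\end{equation}
Then there is a smooth diffeomorphism $\varphi$ of $\R^n$ with $|\varphi(z)-z|\le1$, $\|D\varphi-I\|\le\frac12$, and $\|\partial_eD\varphi\|\le1/\rho$ for unit vectors $e$, such that everywhere
\begin{align}
\det D\varphi&\ge1+a\,(\chi_V-C(n)\eps),\label{e.det}\\
\tr(D\varphi^TG\,D\varphi)&\le1+a\,(C(n)\eps+\Theta\lambda(G)).\label{e.trace}
\end{align}
\end{proposition}

\section{The Proof of Proposition~\ref{p.dich}}\label{s.dich}

In this section $i$ ranges over $2,\dots,n$. Assume that (II) cannot be achieved. Then
\begin{equation}\label{e.low}
|f(y)-f(x)|>(1-5s^2)|y_1-x_1|+s|y_i-x_i|
\end{equation}
whenever $(x,y)\prec(a,b)$, $|x-y|\ge\rho/4$, and at least one of $x,y$ is in $\mathcal T$. Define
\[
\sigma_k=1+80s^2/M+256(k-1)H^2\tau^2 .
\]
Since $T/M^2\to0$, we have $\sigma_k\le1+s^2$ for $k\le T+1$ if $M_0$ is large. We construct pairs $(a^k,b^k)\prec(a,b)$, $1\le k\le T+1$, with
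\begin{equation}\label{e.pair}
a^k_1\in M^{-k}\Z,\qquad b^k_1=a^k_1+M^{-k},\qquad|f(b^k)-f(a^k)|\le\sigma_kM^{-k}.
\end{equation}
The intervals $[a_1^k,b_1^k]$ will be nested, and we will have
\begin{gather}
|a^{k+1}_i-a^k_i|,\ |b^{k+1}_i-a^k_i|\le6sM^{-k},\label{e.drift}\\
a^{k+1}_1=a^k_1+\tfrac12M^{-k}\ \Longrightarrow\ \dist(a^{k+1}_2,\tau M^{-k}\Z)\le6sM^{-k-1}.\label{e.gate}
\end{gather}

We start with $k=1$. Applied to $(a,b)$, inequality \eqref{e.low} gives $|b_i-a_i|\le10s$. Hence $b\in\mathcal T$ and $b_1-a_1\ge\frac12$. If $z\in\Gamma(a,b)$ and $a_1+1/M\le z_1\le b_1-1/M$, then adding \eqref{e.low} for $(a,z)$ and $(z,b)$ gives $|z_i-a_i|\le10s$. Let $z^0,\dots,z^m$ be the first points of $\Gamma(a,b)$ on the successive hyperplanes $z_1\in M^{-1}\Z$ in this range; here $m\ge M/4$. Image distances add along $\Gamma(a,b)$. So \eqref{e.low} for $(a,z^0)$ and $(z^m,b)$ yields
\[
\sum_{l=1}^m|f(z^l)-f(z^{l-1})|\le\frac{m+20s^2}M .
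\]
Some consecutive pair therefore satisfies \eqref{e.pair} with $k=1$. We take it as $(a^1,b^1)$. By \eqref{e.drift}, all later pairs will lie in $\mathcal T$.

Suppose $(a^k,b^k)$ has been found, $k\le T$, and put $\ell=M^{-k}$. By \eqref{e.low}, $|b_i^k-a_i^k|\le6s\ell$, so $|b^k-a^k|\le2\ell$. We will use a path $P$ from $f(a^k)$ to $f(b^k)$, of length at most $\sigma_{k+1}\ell$. It will be either a segment or a broken line with one vertex $f(p)$, where $|p-a^k|\le3H\ell$. In both cases $\diam f^{-1}(P)\le8H^2\ell$. For large $M_0$, any two points of $f^{-1}(P)$ thus satisfy \eqref{e.sub}. Adding \eqref{e.low} for $(a^k,z)$ and $(z,b^k)$, we get
\begin{equation}\label{e.tube}
|z_i-a^k_i|\le6s\ell\quad\text{if }z\in f^{-1}(P),\ \ \ell/M\le z_1-a_1^k\le\ell-\ell/M .
\end{equation}
In particular such points $z$ are in $\mathcal T$.

First let $P$ be the segment. Cut $\Gamma(a^k,b^k)$ into $M$ arcs at its first points on the hyperplanes $z_1=a^k_1+l\ell/M$, $0<l<M$. The arc which starts at $l=M/2$ will be called the middle arc. If its image is longer than $\sigma_k\ell/M$, some other arc has an image of length at most $\sigma_k\ell/M$. The endpoints of that arc serve as $(a^{k+1},b^{k+1})$, and \eqref{e.gate} is vacuous.

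Otherwise the image of the middle arc has length at most $2\ell/M$. This arc crosses the slab
\[
\frac{\ell}{4M}\le z_1-a_1^k-\frac\ell2\le\frac{3\ell}{4M},
\]
which contains at least $1/(4M\tau)$ consecutive slabs of width $\tau\ell$. So the arc has points $z,z'$ in the slab with $|z-z'|\ge\tau\ell$ and $|f(z)-f(z')|\le8\tau\ell$. Change the second coordinate of $z$ by at most $\tau\ell$ to obtain a point $p$ with $p_2\in\tau\ell\Z$. Then $|p-a^k|\le3H\ell$, and \eqref{e.qs} gives $|f(p)-f(z)|\le8H\tau\ell$.

Now let $P$ be the broken line through $f(a^k),f(p),f(b^k)$. The point $f(z)$ lies on $[f(a^k),f(b^k)]$, at distance at least $\ell/4$ from each end by \eqref{e.low}. Apply the inequality
\[
|u+v|\le|u|+\frac{u\cdot v}{|u|}+\frac{|v|^2}{2|u|}
\]
to both legs of $P$, with $v=f(p)-f(z)$. The linear terms cancel, and the length of $P$ is at most
\[
\sigma_k\ell+4(8H\tau\ell)^2/\ell=\sigma_{k+1}\ell .
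\]
Cut $f^{-1}(P)$ into $M$ arcs as before, using first points of $\Gamma(a^k,p)$ for $l\le M/2$ and of $\Gamma(p,b^k)$ for $l>M/2$. One of the arcs has an image of length at most $\sigma_{k+1}\ell/M$. Let $a^{k+1},b^{k+1}$ be its endpoints. If it is the middle arc, it passes through $p$, and adding \eqref{e.low} for $(a^{k+1},p)$ and $(p,b^{k+1})$ gives $|a_2^{k+1}-p_2|\le6s\ell/M$. This proves \eqref{e.gate}. In all cases \eqref{e.drift} follows from \eqref{e.tube}, so the induction is complete.

Take $(x,y)=(a^{T+1},b^{T+1})$. The two estimates in (I) follow from \eqref{e.pair} and \eqref{e.low}. If $1\le k\le T$ and the $(k+1)$st digit of $x_1$ is $M/2$, then \eqref{e.gate} and \eqref{e.drift} give
\[
\dist(x_2,\tau M^{-k}\Z)\le18sM^{-k-1}<\tfrac14\tau M^{-k}.
\]
Hence the $(k+1)$st digit of $x_2/\tau$ is not in $[M/4,3M/4)$, and $x\in F_s$. \qed

\section{The Proof of Theorem~\ref{t.neg}}\label{s.neg}

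We record all possible outcomes of Proposition~\ref{p.dich} in a tree which does not depend on $f$. Put
\[
s_j=2^{-j}s_0,\qquad\pi_j=\prod_{l\ge j}(1+s_l^2),\qquad A=32H .
\]
Complete each unit vector $e$ to an orthonormal basis $e,e_2,\dots,e_n$, once and for all. A \emph{box of type} $(j,e,r)$, where $j\ge0$ is an integer and $r>0$, is a translate of
\[
\{x:|x\cdot e|\le r,\ |x\cdot e_i|\le s_jr\text{ for }i\ge2\},
\]
labeled by its type. For each type fix a tiling of $\R^n$ by boxes of that type, called \emph{tiles}. Given $f$, a pair $(a,b)$ is \emph{attached} to such a box $B$ \emph{with constant} $\mu$ if
\[
a\in B,\qquad r\le|b-a|\le2r,\qquad|f(b)-f(a)|\le\mu\,(b-a)\cdot e .
\]

\begin{lemma}\label{l.tree}
There are $Q\ge(4A)^n$ and $\rho_*\in(0,1)$, and for each box $B$ a finite family of boxes called its children, all independent of $f$, with the following properties. Here $B$ has type $(j,e,r)$ and a child $B'$ has type $(j',e',r')$.
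\begin{itemize}
\item[(a)] $|j'-j|\le1$ and $\rho_*r\le r'\le Ar$. If $j'\ge j$, then $r'\le r/(4A)$. The centers of $B$ and $B'$ are within distance $Cr$.
\item[(b)] $\sum_{B'}Q^{j'}|B'|\le\frac12Q^j|B|$.
\item[(c)] If $f$ is $K$-quasiconformal and $(a,b)$ is attached to $B$ with constant $\mu$, then some $(a',b')\prec(a,b)$ is attached to a child $B'$ with constant $\mu\pi_j/\pi_{j'}$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $Q=M^2$, with $M$ chosen last. Let $F(j,e,r)$ be the set $rF_{s_j}$ in the coordinates of the basis $e,e_2,\dots,e_n$. In its first two variables, $F_s$ is a union of grid rectangles of size $M\rho\times100s\rho$. It has periods $1$ and $\tau\le s$, and density
\[
\eta=\Bigl(1-\frac1{2M}\Bigr)^{T-1}\le e^{-\sqrt M/3}.
\]
A tile of type $(j+1,e,\rho r)$ has sides $2\rho r$ and $s_j\rho r$ in these variables. If it meets $F(j,e,r)$, it therefore lies in the set obtained by tripling the rectangles. That set has the same periods as $F(j,e,r)$, and density at most $9\eta$.

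Let $D(j,e)$ consist of the $4(n-1)$ unit vectors in the directions $\pm(1-5s_j^2)e\pm s_je_i$. Note that
\begin{equation}\label{e.short}
\bigl((1-5s_j^2)^2+s_j^2\bigr)^{1/2}\le(1+4s_j^2)^{-1}.
\end{equation}
Conditions \eqref{e.qs} and \eqref{e.turn} are invariant under similarities, so Proposition~\ref{p.dich} applies to an attached pair, with $s=s_j$, after rescaling.

Suppose first that $j\ge1$. Let $21B$ be the concentric dilate of $B$, which contains the tube of the Proposition. The children are of two kinds. We take the tiles of type $(j+1,e,\rho r)$ which meet $21B\cap F(j,e,r)$. Their total volume is at most $C\eta|B|$. We also take the tiles which meet $21B$ and have type $(j-1,e',r')$, where $e'\in D(j,e)$ and $r'/r$ is a power of $2$ in $[\rho/8,A]$. These lie in $CB$, since the angle between $e'$ and $\pm e$ is at most $2s_j$. Their total volume is thus at most $C\log(1/\rho)|B|$.

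In case (I), property (c) holds with a child of the first kind. In case (II) it holds with a child of the second kind, by \eqref{e.short} and because $\diam N(a,b)\le Ar$. Moreover
\[
\sum_{B'}Q^{j'}|B'|\le C\bigl(Q\eta+Q^{-1}(T+1)\log M\bigr)Q^j|B| ,
\]
which gives (b) for large $M$.

Now suppose $j=0$. Fix a small $\eps\le1/(4A)$, put $q=(1+4s_0^2)^{-1}$, and fix $L\ge1$ with $4Hq^L\le\eps$. Let $W$ be the ball of radius $Ar$ concentric with $B$. Let $r_m=(\rho/4)^mr$, $D_0=\{e\}$, and $D_{m+1}=\bigcup_{e'\in D_m}D(0,e')$. The children of $B$ are:
\begin{itemize}
\item the tiles of type $(1,e',\rho r_m)$ which meet $W\cap F(0,e',r_m)$, for $0\le m<L$ and $e'\in D_m$;
\item the boxes of type $(0,e,\eps r_L)$ centered at points of $W\cap n^{-1/2}r_L\Z^n$.
\end{itemize}
The sum in (b) is at most $C((4n)^LQ\eta+\eps^n)|B|$. So (b) holds if we choose $\eps$, then $L$, then $M$.

To check (c), note that $N(a,b)\subset W$. Suppose that for some $m<L$ we have $(x,y)\prec(a,b)$ and $e'\in D_m$ with
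\begin{equation}\label{e.m}
r_m\le|y-x|\le2r_m,\qquad|f(y)-f(x)|\le\mu q^m(y-x)\cdot e' .
\end{equation}
This is so for $m=0$. Apply Proposition~\ref{p.dich} to $(x,y)$ with $s=s_0$. Case (I) gives (c). Case (II) gives a pair $(x',y')$ of length at least $r_{m+1}$ which satisfies the second inequality of \eqref{e.m} for $m+1$, with a direction in $D_{m+1}$. Walk along $\Gamma(x',y')$ in steps of Euclidean distance $r_{m+1}$ until $y'$ is within $2r_{m+1}$, and then go to $y'$. Every step has length in $[r_{m+1},2r_{m+1}]$. Both sides of the inequality are additive over the steps, so one step satisfies all of \eqref{e.m} for $m+1$.

If case (I) never occurs, we reach a pair $(x,y)$ satisfying \eqref{e.m} with $m=L$. Choose $a'\in n^{-1/2}r_L\Z^n$ with $|a'-x|\le r_L/2$, and let $b'=a'+\eps r_Le$. Then $(a',b')\prec(x,y)$ by \eqref{e.sub}, and by \eqref{e.qs}
\[
|f(b')-f(a')|\le2H|f(y)-f(x)|\le4H\mu q^Lr_L\le\mu\,(b'-a')\cdot e .
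\]
This proves (c). Property (a) holds by construction when $M$ is large.
\end{proof}

Start the tree at the box $B_0$ of type $(0,e,1)$ centered at the origin, for any unit vector $e$. For a box $B$ of type $(j,e',r)$ put $R(B)=(2A)^jr$. By (a), $R(B')\le R(B)/2$ for every child $B'$. So the centers converge along every infinite branch, and the limit is within $CR(B)$ of the center of each box $B$ of the branch. Let $E_K$ be the set of these limits. It is compact, being a continuous image of the compact space of branches.

A box of generation $k$ has $R(B)\ge\rho_*^k$. Also $R(B)^n\le C(4A)^{nj}|B|\le CQ^j|B|$. Hence (b) gives
\[
\bigl|[E_K]_{\rho_*^k}\bigr|\le C\sum_{B\text{ of generation }k}R(B)^n\le C2^{-k}.
\]
The upper Minkowski dimension of $E_K$ is thus at most $n-\log2/\log(1/\rho_*)$.

Let $f$ be $K$-quasiconformal. The pair $(0,e)$ is attached to $B_0$ with constant $\mu=|f(e)-f(0)|$. By (c) there is an infinite branch with attached pairs $(a_k,b_k)$ such that the closed sets $N(a_k,b_k)$ decrease and
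\[
|f(b_k)-f(a_k)|\le\mu\pi_0|b_k-a_k| .
\]
The point $x=\lim a_k$ lies in $E_K$ and in every $N(a_k,b_k)$. The lengths $|b_k-a_k|$ tend to zero, and each is at least $\rho_*/2$ times the previous one. So for $y$ near $x$ we can choose $k$ with $|y-x|\le|b_k-a_k|\le C|y-x|$. Both $x$ and $y$ are within $C|b_k-a_k|$ of $a_k$, and quasisymmetry gives
\[
|f(y)-f(x)|\le C|f(b_k)-f(a_k)|\le C\mu|y-x| .
\]
Thus $x$ is a Lipschitz point of $f$. \qed

\section{Random shears}\label{s.shear}

We prove Proposition~\ref{p.shear}. The density of $U$ must grow exponentially as one zooms in on a point of $U$. We show that, on average along any of the curves in question, it grows much more slowly than that.

We may assume $U\neq\emptyset$. Let $b$ be a large even integer depending on $n,\delta,\eps$, and put
\[
r_k=b^{-k},\qquad R=3/\sqrt\eps,\qquad\theta=b^{-5}/R .
\]
Let $m$ be the least integer with $r_m\le\rho/2$, and $k_0=\lceil\delta m/(4n)\rceil$. We choose $\bar\rho$ last, so that $m$ is as large as needed.

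Dilate the $y$ variables by $R\sqrt m/\alpha$. Let $S$ and $S'$ be the images of $[U]_\rho$ and $[U]_{\rho/2}$. Then
\begin{equation}\label{e.S}
|S|\le\rho^{\delta/2},\qquad[S']_{r_m}\subset S,\qquad S'\subset\{|y|\le b^m/2\}.
\end{equation}
In the new coordinates the functions $w$ are $b^{-5}\sqrt m$-Lipschitz. Only $x\in[0,1]$ matters. Call $w$ \emph{admissible} if it has this Lipschitz bound and $|w|\le b^m$ on $[0,1]$. We will have $|\gamma|\le1$, so for the other functions $w$ the graph of $\gamma+w$ over $[0,1]$ misses $S'$.

\subsection*{A smoothed density}
For a slope $p\in\R^{n-1}$ let $\|(x,y)\|_p=|x|+|y-xp|$, and define
\[
P(z,p,r)=r^{-n}\int_S\bigl(1+\|\zeta-z\|_p/r\bigr)^{-n-1}d\zeta .
\]
The triangle inequality gives
\begin{equation}\label{e.P1}
P(z',p',r)\le\bigl[(1+\|z'-z\|_p/r)(1+|p-p'|)\bigr]^{n+1}P(z,p,r),
\end{equation}
and we also have
\begin{equation}\label{e.P2}
r^{-n}\int_{\|z'-z\|_p\le2r}P(z',p,r/b)\,dz'\le CP(z,p,r).
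\end{equation}
To see this, integrate $(r/b)^{-n}(1+b\|\zeta-z'\|_p/r)^{-n-1}$ in $z'$ first. The result is always at most $C$, and it is at most $C(\|\zeta-z\|_p/r)^{-n-1}$ when $\|\zeta-z\|_p\ge4r$. Set
\[
Y_k(z,p)=\log^+\frac{P(z,p,r_{k+1})}{P(z,p,r_k)} .
\]
Then $0\le Y_k\le n\log b$, and by \eqref{e.P1}
\begin{equation}\label{e.Ylip}
|Y_k((x,y),p)-Y_k((x,y'),p')|\le C\bigl(|y-y'|/r_{k+1}+|p-p'|\bigr).
\end{equation}

\subsection*{The choice of the shear}
Let $\mathcal D_k$ be the partition of $[0,1]$ into intervals of length $r_k$. For $I\in\mathcal D_k$ let $\phi_I(x)=\dist(x,\R\setminus I)/r_k$. Take independent vectors $\xi_I$, uniformly distributed in the unit ball of $\R^{n-1}$, and put
\[
\gamma_k=\sum_{k_0\le l<k}\ \sum_{I\in\mathcal D_l}r_l\phi_I\xi_I,\qquad\gamma=\gamma_m .
\]
The $\phi_I'$ are Haar functions, and they are orthogonal because $b$ is even. For every choice of the $\xi_I$, therefore, $\|\gamma'\|_2^2\le m$, and $\gamma_k'$ is the conditional expectation of $\gamma'$ with respect to $\mathcal D_k$. Also $|\gamma-\gamma_k|\le r_k$.

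For $k_0\le k<m$, let $\mathcal W_k$ be the family of continuous functions $\tilde w$ on $[0,1]$ with the following properties. They are bounded by $2b^m$ and affine on each interval of $\mathcal D_{k-1}$. Their values at the nodes lie in $r_{k+1}\Z^{n-1}$. The norms of the second differences of these values have sum at most $6n\,b^{k-1}r_{k+1}$. Such a function is determined by its first two values and its second differences. The number of integer vectors in $\Z^N$ with $\ell^1$ norm $O(N)$ is $e^{O(N)}$. Hence, for large $m$,
\[
\log\#\mathcal W_k\le Cb^{k-1}+Cm\log b\le Cb^{k-1}.
\]

\begin{lemma}\label{l.random}
For $b$ and then $m$ large, the $\xi_I$ can be chosen so that
\[
\int_0^1Y_k\bigl((x,\gamma_{k+1}+\tilde w),\gamma_k'+\tilde w'\bigr)\,dx\le C
\]
for all $k_0\le k<m$ and all $\tilde w\in\mathcal W_k$.
\end{lemma}

\begin{proof}
Fix $k$ and $\tilde w$, and condition on $\gamma_k$. The averages $Z_I$ of the integrand over the intervals $I\in\mathcal D_k$ are then independent, with values in $[0,n\log b]$.

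On $I$ the function $\gamma_k+\tilde w$ is affine. Let $p$ be its slope and $z_I$ a point of its graph over $I$. For $x\in I$, the point $z=(x,\gamma_{k+1}(x)+\tilde w(x))$ is uniformly distributed in a vertical ball of radius $r_k\phi_I(x)$, and $\|z-z_I\|_p\le2r_k$. By \eqref{e.P1} and $\log^+u\le u$,
\[
Y_k(z,p)\le C+(n-1)\log\frac1{\phi_I(x)}+\phi_I(x)^{n-1}\frac{P(z,p,r_{k+1})}{P(z_I,p,r_k)} .
\]
Averaging in $x$ and $\xi_I$ and using \eqref{e.P2}, we find $\mathbb EZ_I\le C_0$, with $C_0=C_0(n)$.

By Hoeffding's inequality \cite{Hoeffding}, the mean of the $b^k$ variables $Z_I$ exceeds $C_0+1$ with probability at most $\exp(-2b^k/(n\log b)^2)$. For large $b$, the sum of these probabilities over $\tilde w\in\mathcal W_k$ is at most $\exp(-b^{k-1})$. The sum over $k\ge k_0$ is less than $1$.
\end{proof}

Fix such a choice of the $\xi_I$.

\subsection*{The estimate along a curve}
Let $w$ be admissible, and let $w_k$ be its piecewise affine interpolant on $\mathcal D_k$. Put
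\[
d_l=\|w_{l+1}'-w_l'\|_2,\qquad\Delta_k=\sum_{l\ge0}b^{-|l-k|}d_l .
\]
By Young's inequality and orthogonality, $\sum\Delta_k^2\le9\sum d_l^2\le9b^{-10}m$. Call $k\in[k_0,m)$ \emph{regular} if $\Delta_k\le b^{-4}$. At most $9m/b^2$ indices are not regular. For regular $k$ we have $d_{k-1}\le1$, and
\begin{gather*}
\|w-w_{k-1}\|_1\le\sum_{l\ge k-1}r_ld_l\le b^2r_k\Delta_k\le r_{k+1},\\
\operatorname{Var}(w_{k-1}')\le\sum_{l\le k-2}2b^{l+1}d_l\le2b^{k+1}\Delta_k\le2b^{k-3},
\end{gather*}
where $\operatorname{Var}$ is total variation. The second differences of the nodal values of $w_{k-1}$ thus have total norm at most $2b^{k-3}r_{k-1}=2b^{k-1}r_{k+1}$. Rounding these values to $r_{k+1}\Z^{n-1}$ gives $\tilde w\in\mathcal W_k$ with
\[
\|w-\tilde w\|_1\le Cr_{k+1},\qquad\|w_k'-\tilde w'\|_1\le C .
\]

Let $z(x)=(x,\gamma(x)+w(x))$ and $p_k=\gamma_k'+w_k'$. Lemma~\ref{l.random} and \eqref{e.Ylip} show that $\int_0^1Y_k(z,p_k)\,dx\le C$ for regular $k$. For the other $k$ we use $Y_k\le n\log b$. Altogether,
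\[
\sum_{k_0\le k<m}\int_0^1Y_k(z,p_k)\,dx\le Cm .
\]
The $p_k$ form a martingale in $x$, so $\sum\|p_{k+1}-p_k\|_1\le\sqrt m\,\|\gamma'+w'\|_2\le2m$. Put $X_k=\log P(z,p_k,r_k)$. By \eqref{e.P1}, $X_{k+1}-X_k\le Y_k(z,p_k)+C|p_{k+1}-p_k|$. Therefore
\begin{equation}\label{e.growth}
\int_0^1(X_m-X_{k_0})^+dx\le Cm .
\end{equation}

On the other hand, \eqref{e.S} gives $X_{k_0}\le\log(b^{nk_0}\rho^{\delta/2})\le-\frac\delta5m\log b$. If $z(x)\in S'$, then $P(z,0,r_m)\ge1/C$. Since $|p_m|\le2m$, it follows that $X_m\ge-C\log m$. So $X_m-X_{k_0}\ge\frac\delta6m\log b$ wherever $z(x)\in S'$. By \eqref{e.growth}, for large $b$,
\begin{equation}\label{e.half}
|\{x\in[0,1]:z(x)\in S'\}|\le\frac C{\delta\log b}\le\frac\eps2 .
\end{equation}

It remains to bound the slope of $\gamma$ and to smooth it. Consider the maximal intervals among those $I\in\mathcal D_k$, $k\le m$, on which $|\gamma_k'|>R\sqrt m-1$. On each of them replace $\gamma$ by $\gamma_k$, which has the same values at the endpoints. By Doob's inequality these intervals have total length at most $4/R^2\le\eps/2$. The new function is $R\sqrt m$-Lipschitz, is bounded by $r_{k_0}\le\rho^{3c}$, and satisfies \eqref{e.half} with the bound $\eps$.

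Extend it by zero and undo the dilation, which makes it $\alpha$-Lipschitz. Finally mollify at scale $\rho/2$. This gives the bound on $\gamma''$ and moves the graph by less than $\rho/2$. A point of $U$ on the new graph of $\gamma+w$ thus corresponds to a point of $[U]_{\rho/2}$ on the old one. \qed

\section{The Proof of Proposition~\ref{p.step}}\label{s.step}

The next lemma is the width construction of Alberti, Cs\"ornyei and Preiss \cite{ACP}. We include its short proof.

\begin{lemma}\label{l.width}
Let $0<\theta\le1$, and suppose $|\{x:(x,w(x))\in[V]_\rho\}|\le\eps$ for every $\theta$-Lipschitz $w:\R\to\R^{n-1}$. Then there is a smooth $u:\R^n\to[0,\eps]$ with
\[
0\le\partial_xu\le1,\quad\partial_xu=1\text{ on }V,\quad|\nabla_yu|\le1/\theta,\quad|D^2u|\le C/(\theta\rho).
\]
\end{lemma}

\begin{proof}
Let $u_0(x,y)$ be the supremum of
\[
|\{x'\le x+\sigma:(x',w(x'))\in[V]_\rho\}|-\sigma
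\]
over $\sigma\ge0$ and $\theta$-Lipschitz $w$ with $w(x+\sigma)=y$. Then $0\le u_0\le\eps$.

Let $d>0$. A curve competing for $(x+d,y)$ competes for $(x,y)$ with $\sigma$ increased by $d$. A curve competing for $(x,y)$ competes for $(x+d,y)$, after horizontal continuation if $\sigma<d$. It follows that $0\le u_0(x+d,y)-u_0(x,y)\le d$, with equality on the right if the segment between the two points lies in $[V]_\rho$. Continuing a curve with slope $\theta$ shows that $|u_0(x,y)-u_0(x,y')|\le|y-y'|/\theta$. Now mollify $u_0$ at scale $\rho$.
\end{proof}

The least eigendirection of $G$ varies from place to place. So we cut $\R^n$ into cells, shear in each cell separately, and treat the walls by a second perturbation. The walls are curved, so that they have small width in every direction. The constants are chosen in the order $\beta,\theta,\bar a,\bar\rho$.

Let $\Sigma$ be the union of the spheres of radius $\frac14$ centered at the points of $(4n)^{-1}\Z^n$. The corresponding open balls cover $\R^n$, so each component of $\R^n\setminus\Sigma$ has diameter at most $\frac12$.

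\subsection*{The walls}
Let $S$ be one of the spheres and $z_S$ its center. Let $e_S$ be a unit eigenvector of $G(z_S)$ for the least eigenvalue. Near $S$, a $\beta$-Lipschitz graph in the direction $e_S$ stays within $\beta$ of a line, and a line meets $[S]_{3\beta}$ in length $O(\sqrt\beta)$. So for small $\beta=\beta(n,\eps)$, Lemma~\ref{l.width} applies to $[S]_\beta$ with both parameters $\theta,\rho$ equal to $\beta$. Let $u_S$ be the resulting function.

Let $\zeta_S$ be a translate of a fixed smooth cutoff, equal to $1$ on $B(z_S,\frac12)$ and supported in $B(z_S,1)$. Define
\[
v_0=\sum_S2a(z_S)\,\zeta_Su_S\,e_S .
\]
The supports have bounded overlap. Since $0\le\partial_{e_S}u_S\le1$ and $0\le u_S\le\eps$, we have
\begin{equation}\label{e.wall}
\|Dv_0\|\le Ca/\beta,\qquad\tr Dv_0\ge a\,(\chi_{[\Sigma]_\beta}-C\eps).
\end{equation}
By \eqref{e.slow}, $Ge_S=\lambda(G)e_S+O(\eps a)$ on the support of $\zeta_S$. If $\bar a\le\beta$, this gives
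\begin{equation}\label{e.wall2}
\tr(G\,Dv_0)=\sum_S2a(z_S)\nabla(\zeta_Su_S)\cdot Ge_S\le Ca\,(\lambda(G)+\eps).
\end{equation}

\subsection*{The cells}
Let $\theta$ be given by Proposition~\ref{p.shear} for the parameters $\delta/2$ and $\eps\beta$. Fix a component $\Omega$ of $\R^n\setminus\Sigma$, and let $a_\Omega,G_\Omega$ be the values of $a,G$ at one of its points. Put $\alpha=\sqrt{\eps a_\Omega}$ and $U=[V\cap\Omega]_{\rho/2}$. Choose orthonormal coordinates $(x,y)$ in which $U\subset(0,1)\times\{|y|<1\}$ and the $x$-axis is an eigendirection for $\lambda(G_\Omega)$.

For small $\bar\rho$, Proposition~\ref{p.shear} applies to $U$ and $\alpha$ at scale $\rho/2$, and gives a function $\gamma$. Let $\psi(x,y)=(x,y-\gamma(x))$. Since $\psi^{-1}$ is $2$-Lipschitz, $[\psi(V\cap\Omega)]_{\rho/4}\subset\psi(U)$. So Lemma~\ref{l.width} gives $u:\R^n\to[0,\eps\beta]$ with $\partial_xu=1$ on $\psi(V\cap\Omega)$ and $|\nabla_yu|\le1/(\theta\alpha)$.

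Take smooth $\chi_1,\chi_2:\R^n\to[0,1]$, with $k$th derivatives $O(\beta^{-k})$ for $k=1,2$, as follows. The function $\chi_1$ vanishes on $[\Sigma]_{\beta/4}$ and equals $1$ off $[\Sigma]_{\beta/2}$. The function $\chi_2$ vanishes on $[\Sigma]_{\beta/2}$ and equals $1$ off $[\Sigma]_\beta$. On $\Omega$ set
\[
v_1=\bigl(2a_\Omega\chi_2\,u\circ\psi,\ -\chi_1\gamma\bigr).
\]
These fields vanish near $\Sigma$, so together they define a smooth field on $\R^n$. We take $\varphi(z)=z+v_0(z)+v_1(z)$.

The terms of $Dv_1$ in which a cutoff is differentiated have size at most $C(a\eps\beta+\rho^{3c})/\beta\le C\eps a$. Hence $Dv_1=X+O(\eps a)$ on $\Omega$, where
\[
I+X=\begin{pmatrix}1+q_0-q\cdot\gamma'&q^T\\-\chi_1\gamma'&I\end{pmatrix},\qquad
\begin{aligned}q_0&=2a_\Omega\chi_2\,(\partial_xu)\circ\psi,\\ q&=2a_\Omega\chi_2\,(\nabla_yu)\circ\psi .\end{aligned}
\]
Here $0\le q_0\le4a$ and $|q|\le C\sqrt a/(\theta\sqrt\eps)$. Since $\chi_1=1$ wherever $q\ne0$,
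\begin{equation}\label{e.cell}
\det(I+X)=1+q_0\ge1+a\,\chi_{V\setminus[\Sigma]_\beta}.
\end{equation}
The matrix $G_\Omega$ is block diagonal with trace $1$, and the first row of $I+X$ has squared norm at most $1+Ca/(\theta^2\eps)$. Therefore
\begin{equation}\label{e.cell2}
\tr\bigl((I+X)^TG_\Omega(I+X)\bigr)\le1+\alpha^2+\frac{Ca}{\theta^2\eps}\lambda(G_\Omega).
\end{equation}
Recall that $\alpha^2\le2\eps a$ and $\|G-G_\Omega\|\le\eps a$.

Set $X=0$ on $\Sigma$, and write $D\varphi=I+X+Y$, so that $Y=Dv_0+O(\eps a)$. The quantity $\|X\|\|Y\|+\|Y\|^2$ is at most a constant depending on $n,\eps,\beta,\theta$ times $a^{3/2}$. It is thus at most $\eps a$ when $\bar a$ is small. Consequently
\begin{align*}
\det D\varphi&=\det(I+X)+\tr Dv_0+O(\eps a),\\
\tr(D\varphi^TG\,D\varphi)&=\tr\bigl((I+X)^TG(I+X)\bigr)+2\tr(G\,Dv_0)+O(\eps a).
\end{align*}
Now \eqref{e.wall} and \eqref{e.cell} give \eqref{e.det}, while \eqref{e.wall2} and \eqref{e.cell2} give \eqref{e.trace} with $\Theta=C/(\theta^2\eps)$.

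For small $\bar a$ and $\bar\rho$ we have $|\varphi(z)-z|\le1$ and $\|D\varphi-I\|\le\frac12$, so $\varphi$ is a diffeomorphism. Its second derivatives are bounded by $C\sqrt{\bar a}/(\theta\sqrt\eps\rho)$ plus a constant independent of $\rho$. This gives $\|\partial_eD\varphi\|\le1/\rho$ after a last reduction of $\bar a$ and $\bar\rho$. \qed

\section{The Proof of Theorem~\ref{t.pos}}\label{s.pos}

Increasing $t$, we may assume $n-1\le t<n$. Put
\[
\sigma=\frac{n-t}4,\qquad\kappa=\frac\sigma{2n},\qquad\rho_j=2^{-j^2},\qquad r_1=1,\qquad r_{j+1}=\rho_jr_j .
\]
We first convert the hypothesis on $E$ into a packing bound at each scale. Dyadic cubes are half-open.

\begin{lemma}\label{l.pack}
If $\Hm^t(E)=0$, there are sets $S_j$, $j\ge1$, each a union of dyadic cubes of side $r_{j+1}$, such that
\begin{itemize}
\item[(a)] $|S_j\cap Q|\le\rho_j^{2\sigma}|Q|$ for every dyadic cube $Q$ of side $r_j$;
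\item[(b)] for each $x\in E$, $\#\{j<J:x\in S_j\}\ge\kappa J$ for infinitely many $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a family $\mathcal P$ of dyadic cubes, with side lengths $\ell(P)$ satisfying $\sum\ell(P)^t\le1$, such that each point of $E$ lies in arbitrarily small members of $\mathcal P$. As in \cite{LSU}, associate with it the measure $\nu$ with density $\sum\ell(P)^{t-n}\chi_P$. Let $S_j$ be the union of the dyadic cubes $Q'$ of side $r_{j+1}$ for which $\nu(Q')>\rho_j^{n-2\sigma}\nu(Q)$, where $Q\supset Q'$ is dyadic of side $r_j$. Each $Q$ contains at most $\rho_j^{2\sigma-n}$ of these, which is (a).

Let $x\in E$. For infinitely many $J$, some $P\in\mathcal P$ containing $x$ has $r_{J+1}<\ell(P)\le r_J$. The dyadic cube of side $r_J$ containing $x$ then has measure at least $r_{J+1}^t$. Its measure is also at most the product of the factors $\rho_j^{n-2\sigma}$ over those $j<J$ with $x\notin S_j$. Since $n-2\sigma=t+2\sigma$,
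\[
(t+2\sigma)\sum_{j<J,\ x\notin S_j}j^2\le t\sum_{j\le J}j^2 .
\]
So the sum of $j^2$ over the remaining $j<J$ is at least $\frac{2\sigma}{3n}J^3-O(J^2)$. Each term is at most $J^2$, and (b) follows.
\end{proof}

Choose $\Lambda\ge1$ with $(2\Lambda)^\kappa\ge4$. A small $\eps=\eps(n,\Lambda)$ will be fixed below. Take $\Theta$ and $\bar a$ from Proposition~\ref{p.step} with $\delta=\sigma/2$. Finally let $j_0$ be large in terms of all these constants.

The size of the $j$th perturbation is governed by a function $a_j$, which grows on $S_j$ and decays away from it. Let
\[
V_j=[S_j]_{r_{j+1}},\qquad\omega_j(x)=\bigl(1-\dist(x,S_j)/r_{j+1}\bigr)^+,
\]
and define
\[
a_{j_0}=\bar a,\qquad a_{j+1}=\min\bigl\{\bar a,\ \tfrac12(2\Lambda)^{\omega_j}a_j\bigr\}.
\]
By induction, $2^{-j}\bar a\le a_j\le\bar a$, and $\log a_j$ has Lipschitz constant at most $2\log(2\Lambda)/r_j$. We need two more properties:
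\begin{gather}
a_{j+1}\le\tfrac12a_j+\Lambda a_j\chi_{V_j},\label{e.amp}\\
\sum_ja_j(x)=\infty\qquad\text{for }x\in E.\label{e.div}
\end{gather}
The first is immediate. If the sum in \eqref{e.div} were finite, then $a_j(x)<\bar a$ for all large $j$. Lemma~\ref{l.pack}(b) would then give $a_J(x)\ge c(x)2^{-J}(2\Lambda)^{\kappa J}\ge c(x)2^J$ for some $c(x)>0$ and infinitely many $J$, which is impossible.

We now construct diffeomorphisms $f_{j_0}=\mathrm{id}$ and $f_{j+1}=f_j\circ\varphi_j$, whose derivatives $A_j=Df_j$ satisfy
\begin{equation}\label{e.smooth}
\|A_j^{-1}\partial_eA_j\|\le3/r_j\qquad\text{for unit vectors }e .
\end{equation}
Suppose $f_j$ is given. Let $|A|$ denote the Hilbert--Schmidt norm, and put
\[
G_j=A_j^TA_j/|A_j|^2,\qquad\ell_j=\rho_j^{\sigma/n}r_j .
\]
Integrating \eqref{e.smooth} along a segment gives
\begin{equation}\label{e.osc}
\|A_j(x)^{-1}A_j(y)-I\|\le C\rho_j^{\sigma/n}\qquad\text{when }|x-y|\le\ell_j .
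\end{equation}
The right side is far smaller than $\eps2^{-j}\bar a$, because $j\ge j_0$.

Take $\ell_j$ as the unit of length, and let $\rho=r_{j+1}/\ell_j=\rho_j^{1-\sigma/n}$. Then $\rho\le\bar\rho$, $a_j\ge\rho^c$, and $a_j,G_j$ satisfy \eqref{e.slow}. By Lemma~\ref{l.pack}(a), $[V_j]_{r_{j+1}}$ meets each ball of radius $\ell_j$ in measure at most
\[
C\rho_j^{2\sigma}r_j^n=C\rho_j^\sigma\ell_j^n\le\rho^\delta\ell_j^n .
\]
So Proposition~\ref{p.step} applies to $V_j,a_j,G_j$. Let $\varphi_j$ be the resulting map, in the original units. It moves points by at most $\ell_j$, and $\|\partial_eD\varphi_j\|\le1/r_{j+1}$. Since $A_{j+1}=(A_j\circ\varphi_j)D\varphi_j$,
\[
\|A_{j+1}^{-1}\partial_eA_{j+1}\|\le2\Bigl(\frac32\Bigr)^2\frac3{r_j}+\frac2{r_{j+1}}\le\frac3{r_{j+1}} ,
\]
and the induction continues.

Next we bound the dilatation. By \eqref{e.osc}, $A_{j+1}=A_j(I+O(\eps a_j))D\varphi_j$ at each point. So \eqref{e.det} and \eqref{e.trace} give, with $C_1=C_1(n)\ge1$,
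\begin{align}
\log\det A_{j+1}-\log\det A_j&\ge a_j(\chi_{V_j}-C_1\eps),\label{e.logdet}\\
n\log|A_{j+1}|-n\log|A_j|&\le C_1a_j\bigl(\eps+\Theta\lambda(G_j)\bigr).\label{e.lognorm}
\end{align}
Fix $\eps=1/(8C_1\Lambda)$, and define the continuous functions
\[
D_j=\log\det A_j-a_j/\Lambda,\qquad W_j=n\log|A_j|-D_j .
\]
By \eqref{e.amp}, $a_j\chi_{V_j}\ge(a_{j+1}-a_j)/\Lambda+a_j/(2\Lambda)$. Hence \eqref{e.logdet} yields
\begin{equation}\label{e.mono}
D_{j+1}\ge D_j+\frac{a_j}{4\Lambda}\qquad\text{everywhere}.
\end{equation}
Also
\[
\lambda(G_j)\le(\det G_j)^{1/n}=\bigl(\det A_j/|A_j|^n\bigr)^{2/n}\le e^{-2(W_j-1)/n}.
\]
So there is $W_*=W_*(n,t)$ such that $\Theta\lambda(G_j)\le\eps$ wherever $W_j\ge W_*$. At such points \eqref{e.lognorm} and \eqref{e.mono} give $W_{j+1}\le W_j$. At all other points $W_{j+1}\le W_*+C_1(1+\Theta)$. It follows that $W_j\le\log K$ everywhere and for all $j$, with $K=K(n,t)$. Since $|A_j|^n\le e^{W_j}\det A_j$, every $f_j$ is $K$-quasiconformal.

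Finally, $|f_{j+1}-f_j|\le(3/2)^jr_j$. So $f_j$ converges uniformly to a map $f$ at bounded distance from the identity. A nonconstant locally uniform limit of $K$-quasiconformal maps of $\R^n$ is $K$-quasiconformal, and it satisfies $|f(B)|=\int_BJ_f$ for every ball $B$ \cite[Sections 21, 33 and 37]{Vaisala}. If $B$ is a closed ball, then $f_j(B)$ eventually lies in any given neighborhood of the compact set $f(B)$. By \eqref{e.mono}, for every $k\ge j_0$,
\[
\int_BJ_f\ge\limsup_{j\to\infty}|f_j(B)|\ge\int_Be^{D_k}.
\]
Thus $J_f\ge e^{D_k}$ a.e. Taking $k=j_0$ gives $J_f\ge e^{-1}$. If $x\in E$, then $D_k(x)\to\infty$ by \eqref{e.div} and \eqref{e.mono}. Since each $D_k$ is continuous, \eqref{e.blow} follows. \qed

\begin{remark}
By quasisymmetry, \eqref{e.blow} implies that $f^{-1}$ has derivative zero at every point of $f(E)$. As observed by Bishop \cite{BishopA1}, $f(E)$ then contains no rectifiable arc. So every set of Hausdorff dimension less than $n$ has a quasiconformal image without rectifiable arcs.
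\end{remark}

\end{document}
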